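\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{note}[theorem]{Note}

\def\Proof{\noindent{\it Proof --} }
\def\NCSF{{\bf Sym}}
\def\NC{{\rm NC}}
\def\SG{{\mathfrak S}}

\title[The coproduct of the noncommutative Lagrange series]
{The coproduct of the noncommutative Lagrange series:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Novelli and Thibon have expressed the coproduct of the noncommutative Lagrange
series in terms of noncrossing partitions and their Kreweras complements. We
give a short, self-contained proof of their theorem, by factoring this
coproduct into two series which turn out to commute.
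\end{abstract}

\maketitle

\section{Introduction}

The \emph{noncommutative Lagrange series} is the solution $g=\sum_{n\ge0}g_n$
of
\begin{equation}\label{eq:lag}
g=\sum_{n\ge0}S_n\,g^n,
\end{equation}
where $S_0=1$ and $S_1,S_2,\ldots$ are the free generators of the algebra
$\NCSF$ of noncommutative symmetric functions \cite{NCSF1,NTLag}. Both $S_n$
and $g_n$ are homogeneous of degree~$n$, and
\begin{equation}
g=1+S_1+(S_2+S^{11})+(S_3+2S^{21}+S^{12}+S^{111})+\cdots,
\end{equation}
where $S^I=S_{i_1}\cdots S_{i_r}$ for a composition $I=(i_1,\dots,i_r)$. The
products $g^I=g_{i_1}\cdots g_{i_r}$ form another basis of $\NCSF$. We are
interested in the expression in this basis of the coproduct, that is, of the
algebra morphism
\begin{equation}
\Delta:\ S_n\longmapsto\sum_{p+q=n}S_p\otimes S_q.
\end{equation}

For commuting $S_n$, the coefficients which occur are the top connection
coefficients of the symmetric groups \cite{Mcd,GJ2}, and they also describe the
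reduced incidence Hopf algebra of noncrossing partitions \cite{Einz}. The
noncommutative case was settled by Novelli and Thibon \cite{NT}.

Let $\NC_n$ be the set of noncrossing partitions of $[n]=\{1,\dots,n\}$. For
$\pi\in\NC_n$, let $w_\pi$ be the permutation having one increasing cycle on
each block. The right Kreweras complement $K(\pi)$ \cite{Kr} is given by
$w_{K(\pi)}=w_\pi^{-1}\gamma_n$, where $\gamma_n$ is the cycle $(12\cdots n)$
and permutations are composed from right to left.

\begin{definition}
Let $C_1,\dots,C_r$ be the blocks of $\pi$ which are not singletons, numbered
so that $\min C_1<\cdots<\min C_r$. The \emph{reduced ordered type} of $\pi$ is
$\rho(\pi)=(|C_1|-1,\dots,|C_r|-1)$. That of a permutation is that of its
partition into cycles.
\end{definition}

The main theorem of \cite{NT} is the following.

\begin{theorem}[{\cite[Theorem 1.2]{NT}}]\label{th:main}
For all $n\ge0$,
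\begin{equation}
\Delta g_n=\sum_{\pi\in\NC_{n+1}}g^{\rho(\pi)}\otimes g^{\rho(K(\pi))}.
\end{equation}
In other words, the coefficient of $g^I\otimes g^J$ in $\Delta g_n$ counts the
$\pi\in\NC_{n+1}$ such that $\rho(\pi)=I$ and $\rho(K(\pi))=J$.
\end{theorem}

Its dual form is a quasi-symmetric refinement of the graded Farahat-Higman
algebra. Cut $[\,|I|+r\,]$ into consecutive intervals of sizes
$i_1+1,\dots,i_r+1$, and let $\sigma_I$ be the permutation having one
increasing cycle on each of them.

\begin{corollary}[{\cite[Corollary 1.3]{NT}}]\label{cor:FH}
Let $(c_I)$ be the basis of $QSym$ dual to $(g^I)$. Then, the coefficient of
$c_I$ in $c_Jc_L$ counts the minimal factorizations $\sigma_I=\alpha\beta$ with
$\rho(\alpha)=J$ and $\rho(\beta)=L$.
\end{corollary}

The only earlier proof of Theorem~\ref{th:main} known to us is the original one
\cite[Sections 3 and 4]{NT}. It lifts $g$ to a Hopf algebra of parking
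functions, groups the terms of the coproduct by biprofiles, encodes these by
pairs of compositions, and identifies those pairs with binary trees by means of
a reconstruction algorithm and of a Catalan enumeration.

None of these objects will be needed here. We write $F(A)=F\otimes1$ and
$F(B)=1\otimes F$, and consider the system
\begin{equation}\label{eq:sys}
U=\sum_{k\ge0}g_k(A)\,V^k,\qquad V=\sum_{l\ge0}g_l(B)\,U^l.
\end{equation}
In Section~\ref{sec:alg}, we show that its solution satisfies $UV=\Delta g$. In
Section~\ref{sec:nc}, we show that $UV$ is the generating series of noncrossing
partitions, by removing the block of~$1$.

For commuting variables, this plan is not new. It is carried out in
\cite[Section~5]{NT}, after Goulden and Jackson \cite{GJ1,GJ2}, and a similar
factorization underlies the Fourier transform of Nica and Speicher \cite{NS}.
It was set aside in \cite{NT} for the noncommutative case, because the
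functional equation of $\Delta g$ no longer splits formally into a product. The
new point is that \emph{the series $U$ and $V$ commute with each other},
although they do not commute with the coefficients of \eqref{eq:sys}. This
takes a few lines to check, and it is all the commutativity that is required.

\subsection*{Byproducts}
The proof shows that the commutative factorization does survive:
\begin{equation}\label{eq:fact}
\Delta g=\Bigl(\sum_{p\ge0}S_p(A)(\Delta g)^p\Bigr)
         \Bigl(\sum_{q\ge0}S_q(B)(\Delta g)^q\Bigr).
\end{equation}
One of our lemmas also gives at once the expansion of $g(-A)$ on the $g^I$
found in \cite[Theorem~1.4]{NT}. This is explained in Section~\ref{sec:app},
after the proof of Corollary~\ref{cor:FH}.

\section{A factorization of $\Delta g$}\label{sec:alg}

\subsection{Background: functional equations}

A \emph{series} is a formal sum of homogeneous elements of $\NCSF$ or of
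$\NCSF\otimes\NCSF$, one in each (total) degree. Every $F(A)$ commutes with
every $G(B)$.

An equation $X=1+\sum_{n\ge1}f_nX^{m_n}$, where $f_n$ is homogeneous of degree
$n$ and the $m_n$ are nonnegative integers, has exactly one solution. Indeed,
it expresses each component of $X$ in terms of those of lower degree. For
\eqref{eq:lag}, this recursion is
\begin{equation}\label{eq:rec}
g_n=\sum_{\substack{p,\,k_1,\dots,k_p\ge0\\ p+k_1+\cdots+k_p=n}}
    S_p\,g_{k_1}\cdots g_{k_p}.
\end{equation}
In particular, $g_n-S_n$ is a polynomial in $S_1,\dots,S_{n-1}$, which is why
the $g^I$ form a basis. Applying $\Delta$ to \eqref{eq:lag}, we see that
$\Delta g$ is the unique solution of
\begin{equation}\label{eq:delta}
X=\sum_{p,q\ge0}S_p(A)S_q(B)\,X^{p+q}.
\end{equation}

\subsection{Two commuting series}

\begin{lemma}\label{lem:comm}
If $U$ and $V$ satisfy \eqref{eq:sys}, then $UV=VU$.
\end{lemma}

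\Proof
Write $V^kV$ as $VV^k$ and expand the left factor, then do the same with
$U^lU$:
\begin{align}
UV&=\sum_{k\ge0}g_k(A)\,V\,V^k=\sum_{k,l\ge0}g_k(A)g_l(B)\,U^lV^k,\\
VU&=\sum_{l\ge0}g_l(B)\,U\,U^l=\sum_{k,l\ge0}g_l(B)g_k(A)\,V^kU^l.
\end{align}
As $g_k(A)$ commutes with $g_l(B)$, the commutator $[U,V]=UV-VU$ satisfies
\begin{equation}\label{eq:comm}
[U,V]=\sum_{k,l\ge1}g_k(A)g_l(B)\,[U^l,V^k].
\end{equation}
By the Leibniz rule, $[U^l,V^k]$ is a sum of terms $P\,[U,V]\,Q$, where $P$ and
$Q$ are monomials in $U$ and $V$. If $[U,V]$ were nonzero, with lowest
component in degree $d$, the right-hand side of \eqref{eq:comm} would have no
component of degree less than $d+2$, a contradiction.
\qed

\begin{lemma}\label{lem:subst}
Let $U,V$ be two commuting series such that $U=\sum_{k\ge0}g_k(A)V^k$. Then,
\begin{equation}
U=\sum_{p\ge0}S_p(A)\,(UV)^p.
\end{equation}
\end{lemma}

\Proof
For $p\ge1$, we have $U^p=\sum_kg_k(A)V^kU^{p-1}=\sum_kg_k(A)U^{p-1}V^k$, so
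that by induction
\begin{equation}
U^p=\sum_{k_1,\dots,k_p\ge0}g_{k_1}(A)\cdots g_{k_p}(A)\,V^{k_1+\cdots+k_p}.
\end{equation}
Multiply by $S_p(A)$ on the left and by $V^p$ on the right, and sum over
$p\ge0$. The left-hand side becomes $\sum_pS_p(A)(UV)^p$. By \eqref{eq:rec},
the right-hand side becomes $\sum_ng_n(A)V^n=U$.
\qed

\begin{proposition}\label{prop:UV}
If $U$ and $V$ satisfy \eqref{eq:sys}, then $UV=\Delta g$.
\end{proposition}

\Proof
By Lemma~\ref{lem:comm}, we can set $W=UV=VU$, and $W$ commutes with $V$.
Lemma~\ref{lem:subst}, and the same lemma with $A$ and $B$ exchanged, give
\begin{equation}
U=\sum_{p\ge0}S_p(A)W^p,\qquad V=\sum_{q\ge0}S_q(B)W^q.
\end{equation}
Hence,
\begin{equation}
W=\sum_{p\ge0}S_p(A)\,W^pV=\sum_{p\ge0}S_p(A)\,VW^p
 =\sum_{p,q\ge0}S_p(A)S_q(B)\,W^{p+q}.
\end{equation}
This is \eqref{eq:delta}, so that $W=\Delta g$.
\qed

\medskip
{\footnotesize
For example, writing $x_k=g_k(A)$ and $y_k=g_k(B)$,
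\begin{align*}
U&=1+x_1+(x_2+x_1y_1)+(x_3+2x_2y_1+x_1y_2+x_1^2y_1)+\cdots\\
V&=1+y_1+(y_2+x_1y_1)+(y_3+2x_1y_2+x_2y_1+x_1y_1^2)+\cdots
\end{align*}
and the component of degree $3$ of $UV$ is
\begin{equation}
\Delta g_3=g_3\otimes1+(4g_2+2g^{11})\otimes g_1
          +g_1\otimes(4g_2+2g^{11})+1\otimes g_3.
\end{equation}
}

\section{Combinatorial interpretation of $UV$}\label{sec:nc}

The decompositions used in this section are classical. They amount to removing
the root of the bicolored plane tree dual to a noncrossing partition
\cite{GJ1,KM}. We give the details, since we have to keep track of the order of
the blocks.

\subsection{Regions and the Kreweras complement}

Let $\pi\in\NC_n$, where $n=0$ is allowed. The points $1,\dots,n$ cut the line
into $n+1$ \emph{gaps}, numbered $0,\dots,n$ from left to right. Two gaps
$i\le j$ are \emph{equivalent} if the set $\{i+1,\dots,j\}$ of the points
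between them is a (possibly empty) union of blocks. The equivalence classes are
the \emph{regions} of $\pi$. The \emph{outer} region is the one containing $0$
and $n$, and the other ones are \emph{inner}. The usual picture of the Kreweras
complement can then be stated as follows.

\begin{lemma}\label{lem:K}
For $n\ge1$, the blocks of $K(\pi)$ are the regions of $\pi$, the gap $0$ being
deleted.
\end{lemma}

\Proof
Let $\beta=w_\pi^{-1}\gamma_n$ and $i\in[n]$. If $i+1$ is the minimum of a
block, then $\beta(i)$ is the maximum of this block. Since $\pi$ is
noncrossing, $\beta(i)$ is then the first gap after $i$ which is equivalent to
$i$.

Otherwise, $i$ is the last gap of its region. The points $\beta(i)+1,\dots,i$
are then those lying between two consecutive elements of a block (if $i<n$), or
after the last element of the block of $1$ (if $i=n$). They form a union of
blocks, so that $\beta(i)$ is again equivalent to $i$.

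Thus, $\beta$ permutes the nonzero gaps of each region, and sends each of them,
except the last, to the next one. It is therefore the increasing cycle on these
gaps.
\qed

\subsection{From noncrossing partitions to the series $U$ and $V$}

Define the weight
\begin{equation}
v(\pi)=\prod_{C\text{ block}}g_{|C|-1}(A)\prod_{R\text{ region}}g_{|R|-1}(B),
\end{equation}
each product being taken by increasing minima, and define $u(\pi)$ in the same
way, leaving out the outer region. Only the order of the blocks among
themselves and that of the regions among themselves matter, since the two kinds
of factors commute.

A partition in $\NC_n$, $n\ge1$, is \emph{irreducible} if $1$ and $n$ are in
the same block.

Any noncrossing partition $\pi$ is in a unique way a concatenation
$\pi_1\cdots\pi_l$ of $l\ge0$ irreducible ones: cut after the last element of
the block of $1$, and repeat. The outer region, which comes first, consists of
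the $l+1$ gaps delimiting the factors. Two gaps interior to different factors
are not equivalent, since they enclose the last point of the earlier factor and
not its first point. So the inner regions of $\pi$ are those of $\pi_1$,
followed by those of $\pi_2$, and so on. The same is true of the blocks, whence
\begin{equation}\label{eq:v}
v(\pi)=g_l(B)\,u(\pi_1)\cdots u(\pi_l).
\end{equation}

An irreducible $\pi\in\NC_n$ consists of the block of $1$, of some size
$k+1\ge1$, and of $k$ arbitrary, possibly empty, noncrossing partitions
$\tau_1,\dots,\tau_k$ inserted between its consecutive elements. Each of the
gaps $1,\dots,n-1$ is a gap of exactly one $\tau_s$. Two gaps belonging to
different $\tau_s$ are not equivalent, since they enclose a point of the block
of $1$ and not $1$ itself. So the inner regions of $\pi$ are all the regions of
$\tau_1$, followed by all those of $\tau_2$, and so on, whence
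\begin{equation}\label{eq:u}
u(\pi)=g_k(A)\,v(\tau_1)\cdots v(\tau_k).
\end{equation}

By induction, these two formulas show that for $\pi\in\NC_n$, the degree of
$v(\pi)$ is $n$, and that of $u(\pi)$ is $n-1$ if $\pi$ is irreducible. We can
therefore form the series
\begin{equation}\label{eq:UV}
U=\sum_{\pi\text{ irreducible}}u(\pi),\qquad
V=\sum_{n\ge0}\ \sum_{\pi\in\NC_n}v(\pi).
\end{equation}
Summing \eqref{eq:u} and \eqref{eq:v}, we find that they satisfy
\eqref{eq:sys}.

\subsection{End of the proof of Theorem \ref{th:main}}

Write a nonempty noncrossing partition as $\pi=\pi_1\tau$, where $\pi_1$ is
irreducible and $\tau$ is arbitrary. Deleting the gap $0$ turns the outer
region of $\pi$ into that of $\tau$. By Lemma~\ref{lem:K}, the blocks of
$K(\pi)$, ordered by their minima, are thus the inner regions of $\pi_1$,
followed by all the regions of $\tau$. As singletons contribute $g_0=1$,
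\begin{equation}
g^{\rho(\pi)}\otimes g^{\rho(K(\pi))}=u(\pi_1)\,v(\tau),
\end{equation}
which is of degree $n$ if $\pi\in\NC_{n+1}$. The sum over all nonempty $\pi$ is
$UV$, and $UV=\Delta g$ by Proposition~\ref{prop:UV}. Taking the components of
degree $n$ proves the theorem.
\qed

\medskip
{\footnotesize
For example, the regions of $\pi=14|2|3|567$ are $047$, $123$, $5$ and $6$, so
that $K(\pi)=123|47|5|6$. Here $\pi_1=14|2|3$, $\tau$ is a single block of size
$3$, and
\begin{equation}
u(\pi_1)\,v(\tau)=g_1(A)g_2(B)\cdot g_2(A)g_1(B)=g^{12}\otimes g^{21}.
\end{equation}
}

\begin{note}{\rm
By the proof of Proposition~\ref{prop:UV}, the two factors in \eqref{eq:fact}
are the series \eqref{eq:UV}. This proves \eqref{eq:fact}, and shows that both
factors have nonnegative coefficients on the $g^I\otimes g^J$.

The original proof relies on the fact that $\pi$ is determined by the ordered
lists of the block sizes of $\pi$ and of $K(\pi)$. This fact is neither used
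nor reproved here.
}
\end{note}

\section{Applications}\label{sec:app}

\subsection{Proof of Corollary \ref{cor:FH}}

Let $\|\sigma\|$ be the least number of transpositions whose product is
$\sigma\in\SG_N$. A factorization $\sigma=\alpha\beta$ is \emph{minimal} if
$\|\sigma\|=\|\alpha\|+\|\beta\|$, and we then write $\alpha\preceq\sigma$. By
a theorem of Biane \cite{Bi}, $\pi\mapsto w_\pi$ is a poset isomorphism from
$\NC_N$, ordered by refinement, onto $\{\alpha\mid\alpha\preceq\gamma_N\}$.

A minimal factorization $\sigma_I=\alpha\beta$ therefore amounts to the choice
of a noncrossing partition $\pi_s$ of each of the $r$ intervals defining
$\sigma_I$. On the $s$-th interval, $\alpha$ acts as $w_{\pi_s}$ and $\beta$ as
$w_{K(\pi_s)}$. The intervals being consecutive, $\rho(\alpha)$ is the
concatenation of the $\rho(\pi_s)$, and $\rho(\beta)$ is that of the
$\rho(K(\pi_s))$. By Theorem~\ref{th:main},
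\begin{equation}
\Delta g^I=\Delta g_{i_1}\cdots\Delta g_{i_r}
=\sum_{\sigma_I=\alpha\beta\text{ minimal}}
  g^{\rho(\alpha)}\otimes g^{\rho(\beta)},
\end{equation}
and the product of $QSym$ is the transpose of $\Delta$.
\qed

\subsection{Expansion of $g(-A)$}

We now identify $F$ with $F(A)$. Let $F\mapsto F(-A)$ be the algebra morphism
such that $\sum_nS_n(-A)$ is the inverse of $\sum_nS_n(A)$. Let $\delta_J$ be
the number of plane trees whose nonzero arities, in prefix order, form the
composition $J$. Iterating \eqref{eq:lag} gives $g=\sum_J\delta_JS^J$. We write
$J\le L$ when $L$ refines $J$.

\begin{proposition}[{cf. \cite[Theorem 1.4]{NT}}]
The series $g(-A)$ is the solution of
\begin{equation}\label{eq:h}
h=1-\sum_{n\ge1}g_n\,h^{2n+1}.
\end{equation}
For $I=(i_1,\dots,i_r)$, its coefficient on $g^I$ is
\begin{equation}\label{eq:coef}
(-1)^r\,\delta_{(2i_1+1,\dots,2i_r+1)}=(-1)^r\sum_{J\le2I}\delta_J.
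\end{equation}
\end{proposition}

\Proof
Let $h$ solve \eqref{eq:h}, so that $h^{-1}=\sum_{n\ge0}g_nh^{2n}$.
Lemma~\ref{lem:subst} with $U=h^{-1}$ and $V=h^2$ gives
$h^{-1}=\sum_{p\ge0}S_ph^p$. Writing $h^m=h^{-1}h^{m+1}$, we get
\begin{equation}
\sum_{m\ge0}S_m(-A)\,h^m=\sum_{m,p\ge0}S_m(-A)S_p(A)\,h^{m+p+1}=h,
\end{equation}
which is the equation defining $g(-A)$. Iterating \eqref{eq:h} now yields the
left-hand side of \eqref{eq:coef}.

For the right-hand side, we compute the coefficient of $S^{2I}$ in $h$ in two
ways, as in \cite[Section 2.10]{NT}. From $h=1-\sum_{p\ge1}S_ph^{p+1}$, it is
$(-1)^r\delta_{(2i_1+1,\dots,2i_r+1)}$. From $h=\sum_J\delta_JS^J(-A)$ and
$S^J(-A)=\sum_{L\ge J}(-1)^{\ell(L)}S^L$, where $\ell(L)$ is the number of
parts of $L$, it is $(-1)^r\sum_{J\le2I}\delta_J$.
\qed

\medskip
For the other objects counted by these numbers (sylvester classes and parking
quasi-ribbons), see \cite{NT}.

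\end{document}
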